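\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ai}{Ai}
\allowdisplaybreaks

\begin{document}
\title[Rotating waves for almost every velocity]{Essential Spectrum, Ground States and Rotating Waves for Almost Every Velocity}
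\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rotating waves of angular velocity $\alpha>1$ for the equation
\[
\del_t^2v-\Delta v+mv=|v|^{p-2}v
\]
on the unit disk, with Dirichlet conditions, are governed by the mixed-type operator $L_\alpha=-\Delta+\alpha^2\del_\theta^2$. K\"ubler classified its spectrum when
\[
\sigma=\frac{\pi}{\sqrt{\alpha^2-1}-\arccos\frac1\alpha}
\]
is rational. For $2<p<4$ and under a divisibility condition on $\sigma$, he also obtained ground states. We determine the essential spectrum for every $\alpha>1$. For every rational $\sigma$ and $2<p<10$ we decide for which $m$ ground states exist, and we show that $10$ is the exact threshold for the underlying embedding. Finally, for all $p>2$ and $m\in\R$, we prove that almost every $\alpha>1$ admits infinitely many nonradial rotating waves, but no ground state.
\end{abstract}
\maketitle

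\section{Introduction}
Let $\B\subset\R^2$ be the unit disk, $m\in\R$ and $p>2$. This paper is concerned with time-periodic solutions of
\begin{equation}\label{wave}
\left\{\begin{aligned}
\del_t^2v-\Delta v+mv&=|v|^{p-2}v&&\text{in }\R\times\B,\\
v&=0&&\text{on }\R\times\del\B.
\end{aligned}\right.
\end{equation}
In one space dimension there are two classical approaches to such problems. If the period is commensurate with the length of the interval, variational methods apply, see Rabinowitz \cite{Ra} and Br\'ezis, Coron and Nirenberg \cite{BCN}. Otherwise small divisors appear, and solutions are constructed for Cantor sets of frequencies, see Craig and Wayne \cite{CW} and Berti and Bolle \cite{BB1}. Both situations will occur below.

A \emph{rotating wave} is a solution which in polar coordinates has the form $v=u(r,\theta-\alpha t)$. Its profile solves
\begin{equation}\label{red}
\left\{\begin{aligned}
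L_\alpha u+mu&=|u|^{p-2}u&&\text{in }\B,\\
u&=0&&\text{on }\del\B,
\end{aligned}\right.
\qquad L_\alpha:=-\Delta+\alpha^2\del_\theta^2,
\end{equation}
and $v$ depends on time exactly when $u$ is nonradial. K\"ubler and Weth \cite{KW} introduced this problem and treated $\alpha\le1$. For $\alpha>1$ the operator changes type on the circle $r=1/\alpha$. It is diagonal in the Dirichlet eigenbasis of $-\Delta$, and we use the corresponding self-adjoint realization. Its eigenvalues are
\[
\lambda_{\ell,k}=j_{\ell,k}^2-\alpha^2\ell^2,\qquad \ell\in\N_0,\ k\in\N,
\]
where $j_{\ell,k}$ is the $k$-th positive zero of the Bessel function $J_\ell$. Their distribution depends on
\[
\sigma=\frac{\pi}{\sqrt{\alpha^2-1}-\arccos\frac1\alpha}.
\]
K\"ubler first treated $\sigma=1/n$ with $n$ large \cite{K1}, and then all rational $\sigma=q_1/q_2$ \cite{K2}. Here and below the fraction is in lowest terms. He showed that the eigenvalues have no finite accumulation point if $4\nmid q_1$, and exactly one if $4\mid q_1$. In the first case, and for $2<p<4$, he proved that ground states exist and are nonradial for large $m$. The spectrum for irrational $\sigma$ and the existence of ground states for $4\mid q_1$ are posed as open problems in \cite{K2}. To our knowledge, existence of nonradial solutions with a prescribed $\alpha>1$ has so far been established only for these countably many velocities and for $p<4$.

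Our first result describes the essential spectrum for all $\alpha>1$. Put
\[
d_{\ell,k}:=k-\frac14-\frac\ell\sigma,\qquad
A_\alpha:=\frac{2\pi\alpha^2}{\sqrt{\alpha^2-1}},\qquad
\Lambda_\alpha:=\frac{\alpha^2(3\alpha^2+2)}{12(\alpha^2-1)^2},
\]
and let $\cA_\sigma$ be the set of finite limits of sequences $\ell_id_{\ell_i,k_i}$ with $\ell_i\to\infty$.

\begin{theorem}\label{T1}
For every $\alpha>1$, the essential spectrum of $L_\alpha$ is $\Lambda_\alpha+A_\alpha\cA_\sigma$. This set is
\begin{itemize}
\item[(i)] empty if $\sigma=q_1/q_2$ with $4\nmid q_1$, and equal to $\{\Lambda_\alpha\}$ if $\sigma=q_1/q_2$ with $4\mid q_1$;
\item[(ii)] unbounded from above and from below if $\sigma$ is irrational;
\item[(iii)] infinite and discrete if $\sigma$ is a quadratic irrational;
\item[(iv)] equal to $\R$ for almost every $\alpha>1$.
\end{itemize}
\end{theorem}

Thus the arithmetic condition of \cite[Theorem 1.2]{K2} characterizes compactness of the resolvent among all $\alpha>1$. The dichotomy in (i) is due to \cite{K2}, but the value of the accumulation point given there needs a correction, see Remark~\ref{R}.

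We turn to \eqref{red}. Let $E_{\alpha,m}$ be the form domain of $L_\alpha+m$. As in \cite{K1,K2}, a \emph{ground state} is a solution attaining the infimum $c_{\alpha,m}$ of the energy on the generalized Nehari manifold, see Section~\ref{S:gs}.

\begin{theorem}\label{T2}
Let $\sigma=q_1/q_2$ be rational and let $2<p<10$.
\begin{itemize}
\item[(i)] Let $4\nmid q_1$. For every $m\in\R$, the space $E_{\alpha,m}$ embeds compactly into $L^p(\B)$ and \eqref{red} has a ground state. Moreover, $\sup_{m\in\R}c_{\alpha,m}<\infty$, and all ground states are nonradial when $m$ is large.
\item[(ii)] Let $4\mid q_1$. Then \eqref{red} has a ground state if and only if $m\le-\Lambda_\alpha$.
\item[(iii)] In both cases, \eqref{red} has infinitely many mutually $L^2$-orthogonal nonradial solutions for every $m\in\R$.
\end{itemize}
On the other hand, $E_{\alpha,m}\not\subset L^{10}(\B)$ for all $\alpha>1$ and $m\in\R$.
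\end{theorem}

The gain from $4$ to $10$ comes from the Airy profile of the eigenfunctions near $r=1/\alpha$. The same exponent is critical for $\alpha=1$, where the endpoint embedding does hold \cite{KW}. Symmetry breaking for $p\ge4$ also needs a new energy bound, since the estimate $c_{\alpha,m}\le Cm^{p/(2(p-2))}$ used in \cite{K2} lies below the radial energy only for $p<4$.

Our last result concerns typical velocities, for which the spectrum is the whole real line. It has no upper restriction on $p$.

\begin{theorem}\label{T3}
Let $p>2$ and $m\in\R$. For almost every $\alpha>1$, problem \eqref{red} has a sequence of nonradial solutions $u_i\in H_0^1(\B)\cap C(\overline\B)$ with $\|u_i\|_{L^p}\to0$. In particular, it has no ground state for these $\alpha$.
\end{theorem}

The solutions bifurcate from modes with large angular frequency $n$. Each such mode produces solutions for at least half of the velocities in an interval of length comparable to $n^{-2}$. By inhomogeneous Diophantine approximation these intervals come close to almost every $\alpha$, and a density argument in the manner of Cassels \cite{Ca} gives full measure. The small divisors are handled by a Nash--Moser scheme. Its measure estimate uses monotonicity of eigenvalues in the parameter, an idea we take from Berti and Bolle \cite{BB2}. We do not decide whether nonradial solutions exist for the remaining null set of velocities, for instance for rational $\sigma$ and $p\ge10$.

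Section~\ref{S:pre} recalls known facts on Bessel functions, and Section~\ref{S:est} turns them into estimates for eigenvalues and eigenfunctions. Section~\ref{S:aux} contains the Diophantine lemmas and the embedding. Theorems~\ref{T1} and~\ref{T2} are proved in Section~\ref{S:res}, and Theorem~\ref{T3} in Section~\ref{S:ae}.

\section{Preliminaries}\label{S:pre}
We write $\|\cdot\|_q$ for the norm of $L^q(\B)$, and $\|\cdot\|$ for the $L^2$-norm and the associated operator norm. Let $\cE$ be the orthonormal basis of $L^2(\B)$ formed by the functions
\[
R_{\ell,k}(r)\cos\ell\theta\quad(\ell\ge0),\qquad R_{\ell,k}(r)\sin\ell\theta\quad(\ell\ge1),
\]
where $R_{\ell,k}$ is a positive multiple of $J_\ell(j_{\ell,k}r)$. For $e\in\cE$ we write $\ell_e,j_e,\lambda_e,d_e,R_e$ for the associated quantities and call $\ell_e$ the \emph{frequency}. We also set
\[
u_e:=\int_\B ue\,dx,\qquad \mu_e:=\lambda_e+m,\qquad g(s):=|s|^{p-2}s .
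\]
We use Agmon's inequality
\begin{equation}\label{agmon}
\|u\|_\infty+\|\nabla u\|\le C\|u\|^{1/2}\|\Delta u\|^{1/2}\qquad\text{for }u\in H^2(\B)\cap H_0^1(\B).
\end{equation}

\subsection{Zeros of Bessel functions}
For $\ell\ge1$, the function $J_\ell$ is positive and increasing on $(0,\ell]$, and its consecutive positive zeros are more than $\pi$ apart \cite[Chapter XV]{Wa}. For $z>1$ let
\[
S(z):=\sqrt{z^2-1}-\arccos\frac1z,\qquad S_1(z):=\frac{3z^2+2}{24(z^2-1)^{3/2}}.
\]
Then $S'(z)=\sqrt{z^2-1}/z$ and
\[
\sigma=\frac\pi{S(\alpha)},\qquad A_\alpha=\frac{2\pi\alpha}{S'(\alpha)},\qquad \Lambda_\alpha=\frac{2\alpha S_1(\alpha)}{S'(\alpha)}=\frac14+\frac{2}{3(\alpha^2-1)}+\frac5{12(\alpha^2-1)^2}.
\]
Both $S_1$ and $\alpha\mapsto\Lambda_\alpha$ are strictly decreasing. The following enclosure is due to Filonov, Levitin, Polterovich and Sher.

\begin{lemma}[{\cite[Theorem 1.4]{FLPS}}]\label{L:flps}
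For $\nu>0$, $k\in\N$ and $z=j_{\nu,k}/\nu$,
\[
0<\nu S(z)-\pi\Bigl(k-\frac14\Bigr)<\frac{S_1(z)}\nu .
\]
\end{lemma}

Debye's expansion (see \cite[\S10.19(ii)]{DLMF} and \cite{Ho}) states that
\begin{equation}\label{debye}
J_\nu(\nu z)=\sqrt{\frac2{\pi\nu}}\,(z^2-1)^{-1/4}\Bigl[\cos\Bigl(\nu S(z)-\frac\pi4-\frac{S_1(z)}\nu\Bigr)+O(\nu^{-2})\Bigr]
\end{equation}
as $\nu\to\infty$, uniformly on compact subsets of $(1,\infty)$. At $z=j_{\nu,k}/\nu$, Lemma~\ref{L:flps} places the argument of the cosine within $O(1/\nu)$ of $\pi(k-\frac12)$. Hence
\begin{equation}\label{phase}
\nu S(z)=\pi\Bigl(k-\frac14\Bigr)+\frac{S_1(z)}\nu+O(\nu^{-2})\qquad\text{for }z=\frac{j_{\nu,k}}\nu,
\end{equation}
uniformly as long as $z$ stays in a compact subset of $(1,\infty)$.

\subsection{The turning point}
Olver's expansion (see \cite[Chapter 11, \S10]{Ol} and \cite[\S10.20]{DLMF}) provides smooth functions $\chi>0$ and $\xi$ on $(0,\infty)$, with $\xi(1)=0$ and $\xi'<0$, such that
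\begin{equation}\label{olver}
J_\nu(\nu z)=\nu^{-1/3}\chi(z)\Bigl[\Ai\bigl(\nu^{2/3}\xi(z)\bigr)+O\bigl(\nu^{-1}(1+\nu^{2/3}|\xi(z)|)^{-1/4}\bigr)\Bigr]
\end{equation}
uniformly on compact subsets of $(0,\infty)$. The Airy function decays exponentially at $+\infty$ and satisfies $\Ai(0)>0$ and $|\Ai(t)|\le C(1+|t|)^{-1/4}$. Its oscillatory asymptotics at $-\infty$ give, for each $q\ge2$,
\begin{equation}\label{airy}
\int_0^T|\Ai(-t)|^q\,dt\asymp\int_0^T(1+t)^{-q/4}\,dt\qquad\text{for }T\ge1 .
\end{equation}

\section{Estimates for eigenvalues and eigenfunctions}\label{S:est}
Let $\alpha$ range over a compact interval $\cJ\subset(1,\infty)$, and fix a compact interval $Z\subset(1,\infty)$ containing $\cJ$ in its interior. All constants are uniform in $\alpha\in\cJ$. We call $(\ell,k)$, and the corresponding $e\in\cE$, \emph{characteristic} if $\ell\ge1$ and $j_{\ell,k}/\ell\in Z$. Clearly
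\begin{equation}\label{nonchar}
|\lambda_e|\ge cj_e^2\ge c\ell_e^2\qquad\text{if $e$ is not characteristic.}
\end{equation}
For all $e$ we have $|\lambda_e|\ge\ell_e|j_e-\alpha\ell_e|$.

\subsection{Eigenvalues}
\begin{proposition}\label{P:ev}
Let $\ell\ge1$ and write $j,\lambda,d$ for $j_{\ell,k},\lambda_{\ell,k},d_{\ell,k}$.
\begin{itemize}
\item[(i)] If $(\ell,k)$ is characteristic, then $|j-\alpha\ell|\le C(|d|+\ell^{-1})$, $|\lambda|\ge c\ell|d|-C$, and
\begin{equation}\label{exp}
\lambda=A_\alpha\ell d+\Lambda_\alpha+O(d^2+\ell^{-1}).
\end{equation}
\item[(ii)] If $\ell$ is large and $|d|/\ell$ is small, then $(\ell,k)$ is characteristic.
\item[(iii)] If $d=0$, then $\lambda<\Lambda_\alpha$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $z=j/\ell$, so that $\lambda=\ell^2(z^2-\alpha^2)$. In case (i), formula \eqref{phase} reads
\[
S(z)-S(\alpha)=\frac{\pi d}\ell+\frac{S_1(z)}{\ell^2}+O(\ell^{-3}).
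\]
Since $S'\asymp1$ on $Z$, the two inequalities follow. To obtain \eqref{exp}, insert this identity into
\[
z^2-\alpha^2=\frac{2\alpha}{S'(\alpha)}\bigl(S(z)-S(\alpha)\bigr)+O((z-\alpha)^2)
\]
and use $S_1(z)=S_1(\alpha)+O(|z-\alpha|)$.

By Lemma~\ref{L:flps}, we always have
\[
\frac{\pi d}\ell<S(z)-S(\alpha)<\frac{\pi d}\ell+\frac{S_1(z)}{\ell^2}.
\]
In case (ii) the left inequality gives $z\ge\min Z$. Then $S_1(z)\le C$, and the right inequality gives $z\le\max Z$.

If $d=0$, the same inequalities give $z>\alpha$ and $\ell^2(S(z)-S(\alpha))<S_1(z)$. By Cauchy's mean value theorem there is $y\in(\alpha,z)$ with
\[
\lambda=\frac{2y}{S'(y)}\,\ell^2\bigl(S(z)-S(\alpha)\bigr)<\frac{2yS_1(y)}{S'(y)}=\Lambda_y<\Lambda_\alpha.\qedhere
\]
\end{proof}

\begin{remark}\label{R}
Taking $\nu=xk$ in \eqref{phase} recovers the expansion of $j_{xk,k}/k$ in \cite[Theorem 1.1]{K2}. With $f=S^{-1}(\pi/x)$, its second order coefficient has the closed form
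\[
\zeta_x=\frac{f\,(12f^2+8-3\pi^2)}{96\,x\,(f^2-1)^2}.
\]
For $4\mid q_1$, the accumulation point is stated in \cite[Theorem 1.4]{K2} to be $2\alpha\sigma\zeta_\sigma$. This number equals $\Lambda_\alpha-\pi^2\alpha^2/(16(\alpha^2-1)^2)$. The discrepancy arises because a difference quotient of $\nu\mapsto j_{\nu,k}$ is replaced there by the derivative at an endpoint, which causes an error of order $1/k$. For $\sigma=4$ one has $\lambda_{3,1}\approx0.445$, $\lambda_{7,2}\approx0.469$ and $\Lambda_\alpha\approx0.476$, whereas $2\alpha\sigma\zeta_\sigma\approx0.248$.
\end{remark}

\subsection{Eigenfunctions}
For characteristic $e$ we put
\[
W_e(r):=\bigl(|r-\ell_e/j_e|+\ell_e^{-2/3}\bigr)^{-1/4},\qquad\text{so that}\quad 2^{-1/4}\le W_e\le\ell_e^{1/6}\ \text{ on }[0,1].
\]

\begin{lemma}\label{L:ef}
Let $e$ be characteristic, $\ell=\ell_e$ and $j=j_e$. Then $|R_e|\le CW_e$. If $\ell$ is large, then also
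\begin{itemize}
\item[(i)] $R_e(r)=\beta_e\sqrt\ell\,J_\ell(jr)$ with $\beta_e\asymp1$;
\item[(ii)] $\|e\|_q\asymp\|W_e\|_q$ for each fixed $q\ge2$;
\item[(iii)] $R_e(r)\ge c\ell^{1/6}$ whenever $|r-\ell/j|\le c\ell^{-2/3}$.
\end{itemize}
\end{lemma}
\begin{proof}
Only finitely many characteristic $e$ have a given frequency, so we may assume that $\ell$ is large. For $jr/\ell\ge\frac12$ we have
\[
1+\ell^{2/3}|\xi(jr/\ell)|\asymp\ell^{2/3}W_e(r)^{-4}.
\]
Thus \eqref{olver} gives $\sqrt\ell\,|J_\ell(jr)|\le CW_e(r)$. The bound extends to smaller $r$ because $J_\ell$ is positive and increasing there.

On $[\ell/j,1]$ substitute $t=-\ell^{2/3}\xi(jr/\ell)$. This variable ranges over $[0,T]$ with $T\asymp\ell^{2/3}$. By \eqref{olver} and \eqref{airy},
\[
\int_0^1|\sqrt\ell\,J_\ell(jr)|^qr\,dr\ge c\,\ell^{\frac q6-\frac23}\int_0^T(1+t)^{-q/4}\,dt\asymp\int_0^1W_e^q\,r\,dr .
\]
Since $\|W_e\|_2\asymp1$, the case $q=2$ yields (i). The pointwise bound and (ii) follow. Part (iii) follows from \eqref{olver} and $\Ai(0)>0$.
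\end{proof}

\begin{lemma}\label{L:sup}
Let $u\in H^2(\B)\cap H_0^1(\B)$. If $u$ contains only one frequency $\ell\ge1$, then
\begin{equation}\label{sup}
\|u\|_\infty\le C\ell^{1/6}\bigl(\|u\|+\ell^{-1}\|L_\alpha u\|\bigr).
\end{equation}
In general,
\begin{equation}\label{holder}
|u(r,\theta+t)-u(r,\theta)|\le C|t|^{1/4}\bigl(\|\del_\theta u\|+\|L_\alpha u\|\bigr).
\end{equation}
\end{lemma}
\begin{proof}
By the spacing of the zeros,
\[
\sum_{\ell_e=\ell}(1+|\lambda_e|/\ell)^{-2}\le\sum_{\ell_e=\ell}(1+|j_e-\alpha\ell|)^{-2}\le C .
\]
Characteristic $e$ satisfy $\|e\|_\infty\le C\ell^{1/6}$. So the Cauchy--Schwarz inequality gives \eqref{sup} for the characteristic part of $u$. The remaining part is bounded by $C\ell^{-1}\|L_\alpha u\|$, by \eqref{agmon} and \eqref{nonchar}.

For general $u$, let $u^\ell$ be the component of frequency $\ell$. The left side of \eqref{holder} is at most
\[
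C\sum_{\ell\ge1}(\ell|t|)^{1/4}\|u^\ell\|_\infty\le C|t|^{1/4}\sum_{\ell\ge1}\ell^{-7/12}\bigl(\ell\|u^\ell\|+\|L_\alpha u^\ell\|\bigr).
\]
Since $\sum\ell^{-7/6}<\infty$, the claim follows.
\end{proof}

\section{Auxiliary results}\label{S:aux}
\subsection{Diophantine approximation}
The first lemma is a variant of Chebyshev's theorem on inhomogeneous approximation.

\begin{lemma}\label{L:box}
Let $\sigma$ be irrational and $t\in\R$. There are arbitrarily large $y$ for which some $(\ell,k)\in\N^2$ satisfies $y\le\ell\le3y$ and $|yd_{\ell,k}-t|\le1$.
\end{lemma}
\begin{proof}
Let $x'/y'$ and $x/y$ be consecutive convergents of $1/\sigma$, with $y'<y$. The vectors $(y',x')$ and $(y,x)$ form a basis of $\Z^2$. The linear map
\[
(\ell,k)\mapsto\bigl(\ell/y,\ y(k-\ell/\sigma)\bigr)
\]
sends both into $[-1,1]^2$. So every point of $\R^2$ has distance at most $1$ from the image of $\Z^2$ in the maximum norm. Apply this to the point $(2,t+y/4)$. For large $y$, the resulting $k$ is positive.
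\end{proof}

\begin{lemma}\label{L:dens}
Let $s<t$ and $I_{n,k}:=\{\alpha>0:s\le j_{n,k}^2-\alpha^2n^2\le t\}$. Let $G\subset\R$ be measurable, and suppose that $|G\cap I_{n,k}|\ge\frac12|I_{n,k}|$ whenever $n$ is large and $I_{n,k}\subset\cJ$. Then $|\cJ\setminus G|=0$.
\end{lemma}
\begin{proof}
Let $\alpha$ be an interior point of $\cJ$ with $\sigma$ irrational. This excludes only countably many points. By Lemma~\ref{L:box} with $t=0$ and Proposition~\ref{P:ev}, there are pairs $(n,k)$ with $n\to\infty$ along which $\lambda_{n,k}$ stays bounded. For these pairs,
\[
I_{n,k}\subset(\alpha-Cn^{-2},\alpha+Cn^{-2})\qquad\text{and}\qquad|I_{n,k}|\ge cn^{-2}.
\]
Hence $\alpha$ is not a density point of $\cJ\setminus G$. Lebesgue's density theorem gives the claim.
\end{proof}

\subsection{The embedding}
Put $\omega_e:=1+\ell_e+|\lambda_e|$, and let $X$ be the Hilbert space of all $u\in L^2(\B)$ with $\|u\|_X^2:=\sum_e\omega_eu_e^2<\infty$.

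\begin{proposition}\label{P:emb}
For every $\alpha>1$, the space $X$ embeds compactly into $L^p(\B)$ for $p<10$, but $X\not\subset L^{10}(\B)$.
\end{proposition}
\begin{proof}
We may assume $4<p<10$. By \eqref{nonchar}, the noncharacteristic part of $X$ embeds into $H_0^1(\B)$, and hence compactly into $L^p(\B)$. Now let
\[
u=\sum_{N\le\ell<2N}\bigl(a_\ell(r)\cos\ell\theta+b_\ell(r)\sin\ell\theta\bigr)
\]
be a combination of characteristic basis functions. Bernstein's inequality in $\theta$ and Minkowski's inequality in $r$ give
\[
\|u\|_p^2\le CN^{1-2/p}\sum_\ell\bigl(\|a_\ell\|_p^2+\|b_\ell\|_p^2\bigr).
\]
Lemma~\ref{L:ef} gives $\|R_e\|_p^2\le CN^{\frac13-\frac4{3p}}$. For fixed $\ell$, the spacing of the zeros gives $\sum\omega_e^{-1}\le CN^{-1}\log(2N)$, where the sum runs over characteristic $e$ of frequency $\ell$. We apply the triangle inequality and the Cauchy--Schwarz inequality to the expansions of $a_\ell$ and $b_\ell$, and obtain
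\[
\|u\|_p^2\le CN^{\frac13-\frac{10}{3p}}\log(2N)\,\|u\|_X^2 .
\]
The exponent is negative, and each of these blocks has finite dimension. Summing over dyadic $N$ shows that the embedding is a norm limit of finite rank operators.

For $p=10$, fix a small $\eta>0$ and let $N$ be large. Let $u=\sum e/\omega_e$, summed over the cosine functions $e\in\cE$ with $N\le\ell_e\le2N$ and $|d_e|\le\eta N^{1/3}$. By Proposition~\ref{P:ev} these are characteristic, with
\[
\omega_e\asymp N(1+|d_e|),\qquad |\ell_e/j_e-1/\alpha|\le C\eta N^{-2/3}.
\]
For fixed $\ell$, the numbers $d_{\ell,k}$ have spacing $1$. Hence $\|u\|_X^2=\sum\omega_e^{-1}\asymp\log N$. By Lemma~\ref{L:ef}(iii),
\[
u\ge cN^{1/6}\log N\qquad\text{for }|r-1/\alpha|\le\eta N^{-2/3},\quad|\theta|\le1/(2N).
\]
This set has area comparable to $N^{-5/3}$. So $\|u\|_{10}\ge c\log N$, and $\|u\|_{10}/\|u\|_X\to\infty$. The closed graph theorem completes the proof.
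\end{proof}

\section{Results for rotating waves}\label{S:res}
\subsection{The spectrum}
\begin{proof}[Proof of Theorem~\ref{T1}]
The essential spectrum consists of the finite limits of $\lambda_e$ along sequences of distinct $e\in\cE$. Along such a sequence, \eqref{nonchar} and Proposition~\ref{P:ev}(i) show that $e$ is eventually characteristic, that $\ell_e\to\infty$, and that $\ell_ed_e$ is bounded. Conversely, if $\ell_e\to\infty$ and $\ell_ed_e$ is bounded, then $e$ is eventually characteristic by Proposition~\ref{P:ev}(ii). In both situations \eqref{exp} gives $\lambda_e=\Lambda_\alpha+A_\alpha\ell_ed_e+o(1)$. This proves the formula.

(i) We have $4q_1d_{\ell,k}=q_1(4k-1)-4q_2\ell\in\Z$, so $\cA_\sigma\subset\{0\}$. The equation $d_{\ell,k}=0$ forces $4\mid q_1$. In that case $q_2$ is odd, and the solutions are given by $\ell=iq_1/4$ with $iq_2\equiv-1\pmod4$. These $\ell$ form an infinite arithmetic progression of difference $q_1$.

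(ii) By Lemma~\ref{L:box}, the set $\cA_\sigma$ meets both $[t-1,3t+3]$ and $[-3t-3,1-t]$ for every $t\ge1$.

(iii) Let $\beta=1/\sigma$ and $\beta'$ be the roots of an integer quadratic polynomial with leading coefficient $a$. Then
\[
16a\,d_{\ell,k}\bigl(k-\tfrac14-\beta'\ell\bigr)\in\Z .
\]
If $\ell\to\infty$ and $\ell d_{\ell,k}$ converges, then $(k-\frac14-\beta'\ell)/\ell\to\beta-\beta'$. Hence $16a(\beta-\beta')\cA_\sigma\subset\Z$. The set is infinite by (ii).

(iv) Apply Lemma~\ref{L:dens} with $G=\bigcup_{n,k}I_{n,k}$, for all rational $s<t$ and a countable family of intervals $\cJ$ covering $(1,\infty)$. It shows that the eigenvalues are dense in $\R$ for almost every $\alpha$.
\end{proof}

\subsection{Ground states and symmetry breaking}\label{S:gs}
The form domain $E_{\alpha,m}$ is the Hilbert space with squared norm $\sum_e(1+|\mu_e|)u_e^2$. On the reflexive space $Y:=E_{\alpha,m}\cap L^p(\B)$ we define
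\[
\fq(u):=\sum_e\mu_eu_e^2,\qquad\Phi(u):=\frac12\fq(u)-\frac1p\|u\|_p^p .
\]
\emph{Solutions} of \eqref{red} are critical points of $\Phi$. The span of $\cE$ is dense in $Y$. Indeed, the Dirichlet heat semigroup is strongly continuous on $Y$ and maps $Y$ into $H_0^1(\B)$, which embeds into $Y$. So $u\in Y$ is a solution if and only if
\begin{equation}\label{weak}
\mu_eu_e=g(u)_e\qquad\text{for all }e\in\cE .
\end{equation}
Let $Y^{\le0}:=\{v\in Y:v_e=0\text{ whenever }\mu_e>0\}$. Following \cite{SW,K1}, we set
\[
\cN:=\{u\in Y\setminus Y^{\le0}:\Phi'(u)u=0,\ \Phi'(u)|_{Y^{\le0}}=0\},\qquad c_{\alpha,m}:=\inf_\cN\Phi .
\]
The set $\cN$ contains all nontrivial solutions, and $\Phi(u)=(\frac12-\frac1p)\|u\|_p^p>0$ on $\cN$. When $E_{\alpha,m}\subset L^p(\B)$, this is the setting of \cite{K2}. Spaces like $Y$ are used for problems with infinite-dimensional kernel in \cite{BM,MW}.

We also use the subfamilies
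\[
\cE_n:=\{e\in\cE:\ell_e/n\text{ is an odd integer}\}.
\]
A function satisfies $u_e=0$ for all $e\notin\cE_n$ exactly when $u(r,\theta+\pi/n)=-u(r,\theta)$. This property is preserved under composition with odd functions.

The next proposition is a version of the dual method of \cite{BCN}. It requires compactness only on the positive spectral subspace.

\begin{proposition}\label{P:dual}
Let $2<p<10$, and let $\cF=\cE$ or $\cF=\cE_n$. Suppose that $\mu_e\ge c\,\omega_e$ for all $e\in\cF$ with $\mu_e>0$. Then \eqref{red} has a nontrivial solution $u$ with $u_e=0$ for $e\notin\cF$. If $\cF=\cE$, then $u$ is a ground state, and
\[
c_{\alpha,m}\le C_p\,\mu_e^{p/(p-2)}\qquad\text{for every $e$ with }\mu_e>0 .
\]
\end{proposition}
\begin{proof}
Let $p'=p/(p-1)$, and let $F$ be the closed subspace of those $f\in L^{p'}(\B)$ with $f_e=0$ whenever $e\notin\cF$ or $\mu_e=0$. Put
\[
B^\pm(f):=\sum_{e\in\cF,\ \pm\mu_e>0}\frac{f_e^2}{|\mu_e|},\qquad
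\kappa:=\sup\{B^+(f)-B^-(f):f\in F,\ \|f\|_{p'}\le1\}.
\]
By Proposition~\ref{P:emb} and duality, $B^+$ is bounded on bounded sets and weakly sequentially continuous. By Fatou's lemma, $B^-:F\to[0,\infty]$ is weakly sequentially lower semicontinuous. Testing with a multiple of $e\in\cF$, where $\mu_e>0$, gives $\kappa\ge c_p/\mu_e$. So $0<\kappa<\infty$, and $\kappa$ is attained at some $f$ with $\|f\|_{p'}=1$.

Let $v=|f|^{p'-2}f$, so that $g(v)=f$ and $\|v\|_p=1$. For $e\in\cF$ with $\mu_e\ne0$, the function
\[
t\mapsto\kappa\|f+te\|_{p'}^2-(B^+-B^-)(f+te)
\]
has a minimum at $t=0$. Differentiating gives $\kappa\mu_ev_e=f_e$. For all other $e\in\cE$, both sides of this identity vanish. Since $B^\pm(f)<\infty$, we have $v\in Y$. Thus $u=\kappa^{-1/(p-2)}v$ satisfies \eqref{weak}, and $\|u\|_p^{p-2}=1/\kappa$.

Now let $\cF=\cE$ and $w\in\cN$. Put $f=g(w)$ and $w^+=\sum_{\mu_e>0}w_ee$. This series converges in $X$, hence in $Y$. We have $f_e=\mu_ew_e$ whenever $\mu_e\le0$. So $f\in F$ and $B^-(f)=-\fq(w-w^+)$. Moreover $\Phi'(w)w^+=0$, which gives
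\[
\fq(w^+)=\int_\B fw^+\,dx\le B^+(f)^{1/2}\fq(w^+)^{1/2}.
\]
Therefore
\[
\|w\|_p^p=\fq(w)\le B^+(f)-B^-(f)\le\kappa\|w\|_p^{2(p-1)}.
\]
Hence $\|w\|_p\ge\|u\|_p$, and $c_{\alpha,m}=\Phi(u)=(\frac12-\frac1p)\kappa^{-p/(p-2)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The last assertion follows from Proposition~\ref{P:emb}, since $X\subset E_{\alpha,m}$.

Let $\sigma=q_1/q_2$, and call $e$ \emph{resonant} if $d_e=0$. Otherwise $|d_e|\ge1/(4q_1)$. So \eqref{nonchar} and Proposition~\ref{P:ev}(i) give
\begin{equation}\label{nonres}
|\mu_e|\ge c\,\omega_e\qquad\text{for all but finitely many nonresonant }e .
\end{equation}

(i) No $e$ is resonant. Hence $E_{\alpha,m}=X$, and Propositions~\ref{P:emb} and~\ref{P:dual} give the embedding and a ground state.

The pairs $(q_1i,q_2i)$ and $(q_1i,q_2i+1)$, $i\in\N$, have $d=-\frac14$ and $d=\frac34$, respectively. By \eqref{exp}, their eigenvalues are
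\[
-\tfrac14A_\alpha q_1i+O(1)\qquad\text{and}\qquad\tfrac34A_\alpha q_1i+O(1).
\]
So for every $m\in\R$ there is $e$ with $0<\mu_e\le C$, where $C$ does not depend on $m$. Proposition~\ref{P:dual} now bounds $c_{\alpha,m}$ uniformly in $m$.

If $m>0$ and $u\ne0$ is a radial solution, then $u\in H_0^1(\B)$ and $\|\nabla u\|^2+m\|u\|^2=\|u\|_p^p$. By the Gagliardo--Nirenberg inequality,
\[
\|u\|_p^p\le C\|u\|^2\|\nabla u\|^{p-2}\le Cm^{-1}\bigl(\|u\|_p^p\bigr)^{p/2}.
\]
Thus $\Phi(u)\ge cm^{2/(p-2)}$, which exceeds $c_{\alpha,m}$ for large $m$.

(ii) If $m\le-\Lambda_\alpha$, then $\mu_e<0$ for all resonant $e$ by Proposition~\ref{P:ev}(iii). By \eqref{nonres}, Proposition~\ref{P:dual} yields a ground state.

Now let $m>-\Lambda_\alpha$. We show that $c_{\alpha,m}=0$, so that the infimum is not attained. Fix $K\in\N$ and a large resonant frequency $\ell$. For $0\le i<K$ let $\ell_i=\ell+iq_1$, and let $j_i$ be the corresponding resonant zero. Proposition~\ref{P:ev} gives $j_i=\alpha\ell_i+O(1/\ell)$, and the associated values $\mu_e$ tend to $\Lambda_\alpha+m>0$ as $\ell\to\infty$. Put
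\[
w:=\sum_{i<K}\sqrt{\ell_i}\,J_{\ell_i}(j_ir)\cos\ell_i\theta .
\]
Then $\|w\|^2\asymp K$ by Lemma~\ref{L:ef}(i), and $0<\fq(w)\le C\|w\|^2$.

Define $\tilde w:=0$ for $r\le1/\alpha$, and
\[
\tilde w:=\sqrt{2/\pi}\,(\alpha^2r^2-1)^{-1/4}\sum_{i<K}\cos\bigl(\ell_iS(\alpha r)-\tfrac\pi4\bigr)\cos\ell_i\theta\qquad\text{for }r>1/\alpha .
\]
By \eqref{debye} and \eqref{olver}, $w-\tilde w\to0$ almost everywhere as $\ell\to\infty$. The difference is bounded in $L^2(\B)$, so it tends to zero in $L^{p'}(\B)$. The sum in $\tilde w$ is bounded by
\[
\sum_\pm\bigl|D_K\bigl(q_1(\theta\pm S(\alpha r))\bigr)\bigr|,\qquad D_K(t):=\sum_{i<K}\exp(\sqrt{-1}\,it).
\]
Since $\|D_K\|_{L^{p'}(0,2\pi)}\le CK^{1/p}$, it follows that $\rho:=\|w\|_{p'}/\|w\|\le CK^{\frac1p-\frac12}$ for large $\ell$.

Let $u=tw+v$ with $t\ge0$ and $v\in Y^{\le0}$. Then $t\|w\|^2=\int_\B uw\,dx\le\|u\|_p\|w\|_{p'}$, so
\[
\Phi(u)\le C\rho^2\|u\|_p^2+\tfrac12\fq(v)-\tfrac1p\|u\|_p^p\le C\rho^{2p/(p-2)} .
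\]
On the cone formed by these $u$, the set $\{\Phi\ge0\}$ is therefore bounded in $Y$. Also, $\Phi$ is weakly sequentially upper semicontinuous on the cone, and positive at small multiples of $w$. So it has a positive maximum there. The maximizer has $t>0$ and belongs to $\cN$. Letting $K\to\infty$ gives $c_{\alpha,m}=0$.

(iii) Let $n=2^iq_1$ with $i\in\N$. For $e\in\cE_n$ we have $d_e\in\Z-\frac14$, so $e$ is not resonant. By \eqref{nonres}, Proposition~\ref{P:dual} applies with $\cF=\cE_n$. These families are pairwise disjoint and contain no radial functions.
\end{proof}

\section{Rotating waves for almost every velocity}\label{S:ae}
Fix $p>2$ and $m\in\R$. The function $\alpha\mapsto m+\Lambda_\alpha$ has at most one zero. So it suffices to prove Theorem~\ref{T3} on a compact interval $\cJ\subset(1,\infty)$ on which $|m+\Lambda_\alpha|\ge2\gamma$ for some $\gamma>0$. In this section $c$ and $C$ depend only on $p$, $m$ and $\cJ$.

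\begin{proposition}\label{P:main}
Let $\delta>0$ be sufficiently small, let $n$ be sufficiently large depending on $\delta$, and suppose that
\[
I_*:=\{\alpha>0:\delta\le j_{n,k}^2-\alpha^2n^2+m\le2\delta\}\subset\cJ .
\]
Then for all $\alpha$ in a Borel subset of $I_*$ of measure at least $\frac12|I_*|$, problem \eqref{red} has a nonradial solution $u\in H_0^1(\B)\cap C(\overline\B)$ with $\|u\|_p^p\le C\delta$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T3}]
By Proposition~\ref{P:main} and Lemma~\ref{L:dens}, for each small $\delta$ such a solution exists for almost every $\alpha\in\cJ$. Let $\delta\to0$ along a sequence. The resulting solutions lie in $\cN$ and their energies tend to zero. So $c_{\alpha,m}=0$, and this value is not attained.
\end{proof}

It remains to prove Proposition~\ref{P:main}. Note that $|I_*|\asymp\delta n^{-2}$. Put
\[
b:=\min\{1,p-2\},\qquad\eps:=b^2/300,
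\]
and let $N_0$ be the least power of $2$ with $N_0^\eps\ge n^p$. Then
\begin{equation}\label{gprime}
|g'(s)-g'(s')|\le N_0^\eps|s-s'|^b\qquad\text{for }|s|,|s'|\le3n .
\end{equation}

Let $H$ be the closed span of $\cE_n$ in $L^2(\B)$, and let $H^{\rm ev}$ be the subspace of functions even in $\theta$. Let $P_N$ be the projection of $H$ onto frequencies at most $N$. We write $e_0:=R_{n,k}\cos n\theta$, $W:=W_{e_0}$ and $\mu_0:=\mu_{e_0}\in[\delta,2\delta]$. Let $\Pi$ be the orthogonal projection onto the span of $R_{n,k}\sin n\theta$.

For bounded $u\in H^{\rm ev}$, multiplication by $g'(u)$ preserves $H$ and parity in $\theta$. We consider
\[
\cL_N(\alpha,u):=P_N\bigl(L_\alpha+m+\Pi-g'(u)\bigr)P_N\qquad\text{on }P_NH .
\]
This is a bounded self-adjoint perturbation of the Dirichlet Laplacian on $P_NH$. The term $\Pi$ vanishes on $H^{\rm ev}$. Its purpose is to remove the degeneracy caused by rotation invariance.

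\subsection{The first approximation}
We call $e\in\cE_n$ \emph{small} if $\ell_e\le2N_0^4$ and $|\mu_e|<n^{3/4}$.

\begin{lemma}\label{L:small}
There is a Borel set $G_0\subset I_*$ with $|G_0|\ge\frac34|I_*|$ such that the following holds for $\alpha\in G_0$. For each $i$, at most one pair $(in,k')$ is small, and none if $i>n^{7/8}$. A small $e$ of frequency $in$ satisfies $|e|\le Ci^{1/6}W$. If $i>1$, it also satisfies $|\mu_e|\ge\gamma i^2$.
\end{lemma}
\begin{proof}
A given pair $(\ell,k')$ is small on a set of $\alpha\in I_*$ of measure at most $Cn^{3/4}\ell^{-2}$. This set is empty unless $j_{\ell,k'}$ is within distance $1$ of the interval $\ell I_*$, which leaves at most $C(1+\ell|I_*|)$ values of $k'$. We remove these sets for all $\ell=in$ with $i>n^{7/8}$. Since $\log N_0\le C\log n$, the removed measure is at most
\[
Cn^{3/4}\sum_{n^{7/8}<i\le2N_0^4}\Bigl(\frac1{(in)^2}+\frac{|I_*|}{in}\Bigr)\le Cn^{-17/8}+Cn^{-1/4}(\log n)|I_*|\le\tfrac14|I_*| .
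\]

Let $\alpha$ lie in the remaining set $G_0$. Every small $e$ is characteristic by \eqref{nonchar}. Proposition~\ref{P:ev}(i) then gives $|d_e|\le Cn^{-1/4}$. For $d_0:=d_{n,k}$ it gives
\[
|d_0|\le C/n,\qquad A_\alpha nd_0=\mu_0-m-\Lambda_\alpha+O(1/n).
\]
If $\ell_e=in$, then $d_e-id_0\in\frac14\Z$, while $|id_0|\le Cn^{-1/8}$. Hence $d_e=id_0$, which determines $k'$. Now \eqref{exp} yields
\[
\mu_e=(1-i^2)(m+\Lambda_\alpha)+i^2\bigl(\mu_0+O(1/n)\bigr).
\]
So $|\mu_e|\ge\gamma i^2$ for $i\ge3$, when $\delta$ is small.

Finally, $|\ell_e/j_e-1/\alpha|\le C|\lambda_e|\ell_e^{-2}\le Cn^{-5/4}$ for all small $e$, including $e_0$. Hence $W_e\le Ci^{1/6}W$, and Lemma~\ref{L:ef} applies.
\end{proof}

Let $N\ge N_0$ be a power of $2$. We call $(\alpha,u)$ \emph{$N$-admissible} if $\alpha\in I_*$, $u\in P_NH^{\rm ev}\cap H^2(\B)\cap H_0^1(\B)$, and
\[
(L_\alpha+m)u=P_Ng(u),\qquad\|\cL_N(\alpha,u)^{-1}\|\le N^{2\eps}.
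\]

\begin{lemma}\label{L:start}
For every $\alpha\in G_0$ there is an $N_0$-admissible pair $(\alpha,u)$ with
\[
\|u\|_\infty\le n,\qquad\|g'(u)\|_\infty\le n^{1/3},\qquad\|u\|_p^p\le C\delta,\qquad u_{e_0}\ge1/n .
\]
\end{lemma}
\begin{proof}
Define $a>0$ by $a^{p-2}\|e_0\|_p^p=\mu_0$, and let $D:=\|W\|_p^p$. Then $D\asymp\|e_0\|_p^p$ by Lemma~\ref{L:ef}. From the definition of $W$,
\[
c\max\{1,n^{\frac p6-\frac23}\}\le D\le Cn^{\frac{p-2}6}.
\]
Consequently
\begin{equation}\label{amp}
a^{p-2}D\asymp\delta,\qquad(aW)^{p-2}\le C\delta n^{1/3},\qquad 2/n\le a\le1 .
\end{equation}

\emph{Existence.} Let $\cK\subset\R\times P_{N_0}H^{\rm ev}$ be the closed, bounded, convex set of all $(t,h)$ with
\[
|t-a|\le\delta^{1/4}a,\qquad h\perp e_0,\qquad|h|\le\delta^{1/2}aW,\qquad\|\del_\theta h\|\le na .
\]
For $(t,h)\in\cK$ put $u=te_0+h$. Then $|u|\le CaW$, and
\[
g(u)_{e_0}=t^{p-1}\|e_0\|_p^p\,(1+\rho)\qquad\text{with }|\rho|\le C\delta^{1/2}.
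\]
We define
\[
t':=a(1+\rho)^{-1/(p-2)},\qquad h':=\sum_{e\in\cE_n\setminus\{e_0\},\ \ell_e\le N_0}\frac{g(u)_e}{\mu_e}\,e ,
\]
and claim that $(t',h')\in\cK$. The condition on $t'$ is clear. Only cosine functions contribute to $h'$.

For small $e$ of frequency $in$, Lemma~\ref{L:small} and \eqref{amp} give $|g(u)_e|\le C\delta a\,i^{1/6}$. So the small terms contribute at most
\[
C\delta aW\sum_ii^{-5/3}\ \text{ to }|h'|,\qquad C\delta an\Bigl(\sum_ii^{-5/3}\Bigr)^{1/2}\ \text{ to }\|\del_\theta h'\| .
\]

Let $f_i$ be the component of $g(u)$ of frequency $in$. Since $\del_\theta g(u)=g'(u)\del_\theta u$, \eqref{amp} gives $\sum_ii^2\|f_i\|^2\le Cn^{2/3}a^2$. Let $h_i$ be the sum of the terms of $h'$ that have frequency $in$ and are not small. Then
\[
\|h_i\|\le n^{-3/4}\|f_i\|,\qquad\|L_\alpha h_i\|\le2\|f_i\| .
\]
By \eqref{sup} and the Cauchy--Schwarz inequality,
\[
\sum_i\|h_i\|_\infty\le Cn^{-7/12}\sum_ii^{1/6}\|f_i\|\le Cn^{-1/4}a,\qquad\Bigl\|\del_\theta\sum_ih_i\Bigr\|\le Cn^{-5/12}\,na .
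\]
This proves the claim for small $\delta$ and large $n$.

The map $(t,h)\mapsto(t',h')$ is continuous, and its image is bounded in $\R\times H^2(\B)$. By Schauder's theorem it has a fixed point. The identity $t'=t$ means $\mu_0t=g(u)_{e_0}$, so $(L_\alpha+m)u=P_{N_0}g(u)$. The four bounds follow from $|u|\le CaW$ and \eqref{amp}.

\emph{Invertibility.} Let $V=g'(u)$, so that $0\le V\le C(aW)^{p-2}$. Since $|u-ae_0|\le C\delta^{1/4}aW$, we have
\[
\int_\B Ve_0^2\,dx=(p-1)\mu_0+O(\delta^{1+b/4}).
\]
Let $\nu_e$ be the eigenvalue of $L_\alpha+m+\Pi$ at $e$. For $w\in P_{N_0}H$ orthogonal to $e_0$, put $[w]^2:=\sum_e|\nu_e|w_e^2$.

A small $e\ne e_0$ of frequency $in$ has $|\nu_e|\ge ci^2$ and $\|V^{1/2}e\|\le C\delta^{1/2}i^{1/6}$. All other $e\ne e_0$ with $\ell_e\le N_0$ have $|\nu_e|\ge n^{3/4}$, while $V\le C\delta n^{1/3}$. We use the triangle and Cauchy--Schwarz inequalities on the small part of $w$, and the uniform bound for $V$ on the rest. This gives
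\[
\|w\|\le C[w],\qquad\|V^{1/2}w\|\le C\delta^{1/2}[w].
\]
For $v=se_0+w$ in the domain of $\cL_{N_0}(\alpha,u)$, let $\tilde v=-se_0+\sum_e\operatorname{sgn}(\nu_e)w_ee$. Then $\|\tilde v\|=\|v\|$, and for small $\delta$,
\[
\langle\cL_{N_0}(\alpha,u)v,\tilde v\rangle\ge\Bigl(\int_\B Ve_0^2\,dx-\mu_0\Bigr)s^2+(1-C\delta)[w]^2-C\delta|s|[w]\ge c\delta\|v\|^2 .
\]
By self-adjointness, $\|\cL_{N_0}(\alpha,u)^{-1}\|\le C/\delta\le N_0^{2\eps}$.
\end{proof}

\subsection{The iteration step}
Put $Q_N:=P_{2N}-P_{N/2}$. We call $\alpha'$ \emph{good for $(N,u)$} if the operator $Q_N(L_{\alpha'}+m-g'(u))Q_N$ on $Q_NH$ has no eigenvalue in $[-N^{-\eps},N^{-\eps}]$.

\begin{lemma}\label{L:step}
Let $(\alpha,u)$ be $N$-admissible with
\begin{equation}\label{side}
\|u\|_\infty\le2n,\qquad\|g'(u)\|_\infty\le n^{1/2}.
\end{equation}
Let $\alpha'\in I_*$ be good for $(N,u)$, with $|\alpha'-\alpha|\le N^{-4}$. Then there is $h$ such that $(\alpha',u+h)$ is $2N$-admissible and $\|h\|_\infty+\|\nabla h\|\le N^{-b/6}$.
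\end{lemma}
\begin{proof}
Write $V=g'(u)$, $w=\del_\theta u$ and $\cL=\cL_N(\alpha,u)$. The symbol $o(1)$ refers to $n\to\infty$, uniformly in $N\ge N_0$.

\emph{Step 1: a commutator bound.} Differentiating the equation in $\theta$ gives $\cL w=\Pi w$. Here $\|\Pi w\|=n|u_{e_0}|\le Cn^2\le N^\eps$, so $\|w\|\le N^{3\eps}$. Also $\|L_\alpha u\|\le Cn^{3/2}\le N^\eps$. Thus \eqref{holder} and \eqref{gprime} give
\[
|V(r,\theta+t)-V(r,\theta)|\le CN^{4\eps}|t|^{b/4}.
\]
Fix a smooth even function $\psi:\R\to[0,1]$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Let $\Psi$ multiply the component of frequency $\ell$ by $\psi(\ell/N)$. Then $\Psi f(r,\theta)=\int_\R\check\psi(s)f(r,\theta+s/N)\,ds$ with a fixed Schwartz function $\check\psi$. Hence
\begin{equation}\label{comm}
\|V\Psi-\Psi V\|\le CN^{4\eps-b/4}.
\end{equation}

\emph{Step 2: the error.} Since $(1-\Psi)\Pi=0$, we have $\cL(1-\Psi)w=P_N(V\Psi-\Psi V)w$. Therefore $\|(1-\Psi)w\|\le CN^{9\eps-b/4}$. Since $(1-P_N)\Psi=0$, we also have
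\[
(1-P_N)Vw=(1-P_N)\bigl(V(1-\Psi)w+(V\Psi-\Psi V)w\bigr).
\]
As $\del_\theta g(u)=Vw$, this yields $\|(1-P_N)g(u)\|\le CN^{-1+10\eps-b/4}$. Consequently
\[
F:=P_{2N}g(u)-(L_{\alpha'}+m)u=(P_{2N}-P_N)g(u)+(\alpha^2-\alpha'^2)\del_\theta^2u
\]
satisfies $\|F\|\le N^{-1-b/5}$, because $10\eps<b/20$.

\emph{Step 3: the inverse.} Let $\cM=\cL_{2N}(\alpha',u)$. The operator $P_N\cM P_N$ differs from $\cL$ by at most $CN^{-2}$. So its inverse on $P_NH$ has norm at most $(1+o(1))N^{2\eps}$. Since $\alpha'$ is good, the inverse of $Q_N\cM Q_N$ on $Q_NH$ has norm at most $N^\eps$.

For $v$ in the domain of $\cM$ we have $\Psi v\in P_NH$ and $(1-\Psi)v\in Q_NH$. We apply the two inverses to these two functions and use \eqref{comm}. This gives
\[
\|v\|\le(1+o(1))N^{2\eps}\bigl(\|\cM v\|+CN^{4\eps-b/4}\|v\|\bigr).
\]
As $6\eps<b/4$, it follows that $\|\cM^{-1}\|\le(1+o(1))N^{2\eps}$.

\emph{Step 4: the correction.} Let $f\in P_{2N}H^{\rm ev}$ with $\|f\|\le2N^{-1-b/5}$, and put $h=\cM^{-1}f$. Then $h$ is even, with
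\[
\|h\|\le2N^{2\eps}\|f\|,\qquad\|\Delta h\|\le\|f\|+CN^2\|h\| .
\]
By \eqref{agmon} and \eqref{gprime},
\[
\|h\|_\infty+\|\nabla h\|\le CN^{2\eps-b/5}\le N^{-b/6},\qquad\|g'(u+h)-V\|_\infty\le N^{\eps-b^2/6}=N^{-49\eps}.
\]
So on this ball, the map
\[
f\mapsto F+P_{2N}\bigl(g(u+h)-g(u)-Vh\bigr)
\]
has Lipschitz constant at most $2N^{-47\eps}\le\frac12$. It sends $0$ to $F$, so it preserves the ball and has a fixed point. For this fixed point, $(L_{\alpha'}+m)(u+h)=P_{2N}g(u+h)$.

Finally, $\cL_{2N}(\alpha',u+h)$ differs from $\cM$ by at most $N^{-49\eps}$. Its inverse therefore has norm at most $(1+o(1))N^{2\eps}\le(2N)^{2\eps}$.
\end{proof}

\subsection{The set of velocities}
\begin{proof}[Proof of Proposition~\ref{P:main}]
For $N=N_0,2N_0,4N_0,\dots$ we construct a family $\cI_N$ of disjoint half-open intervals. To each $I\in\cI_N$ we attach an $N$-admissible pair $(\alpha_I,u_I)$ with $\alpha_I\in I$.

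\emph{Construction.} Divide $I_*$, without its right endpoint, into intervals of a common length between $\frac12N_0^{-4}$ and $N_0^{-4}$. Let $\cI_{N_0}$ consist of those that meet $G_0$. For each of them choose $\alpha_I\in I\cap G_0$, and take $u_I$ from Lemma~\ref{L:start}.

Given $I\in\cI_N$, divide it into $16$ equal intervals. We put such an interval $I'$ into $\cI_{2N}$ if it contains a point $\alpha_{I'}$ that is good for $(N,u_I)$. In that case Lemma~\ref{L:step} defines $u_{I'}$. Otherwise we discard $I'$.

If $I\in\cI_N$ is contained in $\tilde I\in\cI_M$ with $M\le N$, then summing the corrections and using \eqref{gprime} gives
\begin{equation}\label{close}
\|u_I-u_{\tilde I}\|_\infty+\|\nabla(u_I-u_{\tilde I})\|\le CM^{-b/6},\qquad\|g'(u_I)-g'(u_{\tilde I})\|_\infty\le CM^{-49\eps}.
\end{equation}
With $M=N_0$, this shows inductively that \eqref{side} holds at every stage.

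\emph{Measure.} Let first $N\le N_0^4$ and $\alpha\in G_0$. The space $Q_NH$ contains no small $e$, because $N_0/2>n^2$. So all eigenvalues of $L_\alpha+m$ on it have modulus at least $n^{3/4}$. By \eqref{side}, $\alpha$ is good. Thus no point of $G_0$ is discarded at these stages.

Now let $N>N_0^4$, and let $M$ be the least power of $2$ with $M^4\ge N$. Fix $\tilde I\in\cI_M$, and note that $\frac1{32N}\le|\tilde I|\le\frac1N$. On $Q_NH$ consider
\[
T(\alpha):=Q_N\bigl(L_\alpha+m-g'(u_{\tilde I})\bigr)Q_N,\qquad\alpha\in\tilde I,
\]
with eigenvalues $\tau_1(\alpha)\le\tau_2(\alpha)\le\cdots$. Suppose that $\alpha\in\tilde I$ is discarded in passing from $\cI_N$ to $\cI_{2N}$. Since $CM^{-49\eps}\le N^{-\eps}$, \eqref{close} shows that $|\tau_i(\alpha)|\le2N^{-\eps}$ for some $i$.

All frequencies in $Q_NH$ exceed $N/2$. So the min-max principle gives
\[
\tau_i(\alpha')\le\tau_i(\alpha)-\tfrac12N^2(\alpha'-\alpha)\qquad\text{for }\alpha'>\alpha .
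\]
Hence each index $i$ accounts for a set of measure at most $8N^{-2-\eps}$.

To count the indices, fix $\tilde\alpha\in\tilde I$. For all $\alpha\in\tilde I$ we have $\|T(\alpha)-Q_NL_{\tilde\alpha}Q_N\|\le CN$. By the min-max principle, the number of relevant $i$ is at most the number of $e$ with
\[
N/2<\ell_e\le2N,\qquad|j_e^2-\tilde\alpha^2\ell_e^2|\le CN .
\]
By the spacing of the zeros, this number is at most $CN$. So the measure discarded from $\tilde I$ at this stage is at most $CN^{-1-\eps}\le CN^{-\eps}|\tilde I|$.

We sum over $\tilde I\in\cI_M$ and over dyadic $N>N_0^4$. The Borel set $G:=\bigcap_N\bigcup_{I\in\cI_N}I$ then satisfies
\[
|G|\ge|G_0|-CN_0^{-4\eps}|I_*|\ge\tfrac12|I_*| .
\]

\emph{The limit.} Let $\alpha\in G$, and let $I_N\in\cI_N$ be the interval containing $\alpha$. Then $\alpha_{I_N}\to\alpha$. By \eqref{close}, $u_{I_N}$ converges in $H_0^1(\B)\cap C(\overline\B)$ to some $u\in H^{\rm ev}$. Passing to the limit gives \eqref{weak} for $e\in\cE_n$. For all other $e$, both sides of \eqref{weak} vanish. So $u$ solves \eqref{red}.

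Finally, $N_0^{-b/6}\le n^{-p}$. Lemma~\ref{L:start} and \eqref{close} therefore give $\|u\|_p^p\le C\delta$ and $u_{e_0}\ge n^{-1}-Cn^{-p}>0$. In particular, $u$ is nonradial.
\end{proof}

\end{document}
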